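\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{hyp}{Hypothesis SI}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\EE}{\mathbb E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\li}{\operatorname{li}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Shanks--R\'enyi race without linear independence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Shanks--R\'enyi problem modulo $q$ has a positive answer, provided the primes $p\equiv1\bmod q$ are never unexpectedly scarce in intervals of length about $x/\log\log x$. Under this one-sided estimate, and with no assumption about linear relations among zeros, every ordering of all $\varphi(q)$ contestants has a logarithmic density, and this density is positive. Every ordering also occurs with gaps $\gg\sqrt x(\log\log\log x)^2/\log x$ between consecutive contestants.

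The proof decomposes almost all the zeros into translates of finite patterns, shows by the explicit formula that these patterns span every direction, and steers them with a Riesz product.
\end{abstract}

\maketitle

\section{Introduction}

Fix a modulus $q\ge3$, and let $\pi(x;q,a)$ count the primes up to $x$ in the class $a\bmod q$. The Shanks--R\'enyi problem, which appears in the list of Knapowski and Tur\'an \cite{KT}, asks whether any distinct reduced residues $a_1,\dots,a_n$ satisfy
\begin{equation}\label{order}
\pi(x;q,a_1)>\pi(x;q,a_2)>\dots>\pi(x;q,a_n)
\end{equation}
for arbitrarily large $x$. When the set of such $x$ has a logarithmic density, we call it $\delta(q;a_1,\dots,a_n)$.

Rubinstein and Sarnak \cite{RS} proved that these densities exist and are positive, under two hypotheses. The first is the Generalized Riemann Hypothesis (GRH). The second (LI) says that the non-negative ordinates of the zeros are linearly independent over $\mathbb Q$. The finer theory uses the same pair, including the work of Harper and Lamzouri \cite{HL} and of Ford, Harper and Lamzouri \cite{FHL}, which locates the onset of bias at $n=(\log q)^{1+o(1)}$ contestants.

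Something like GRH is needed, since Ford and Konyagin \cite{FK} showed that suitably placed zeros off the critical line would block an ordering in any three-way race. On GRH alone, Kaczorowski \cite{K1,K2} proved that the class $1$ is both first and last infinitely often, and he treated the modulus $5$ with the help of computation. For a general race, the results we know of assume some form of independence. Martin and Ng \cite{MN} call an ordinate \emph{self-sufficient} if it lies outside the rational span of all the others. They obtain the conclusion of Rubinstein and Sarnak from GRH and a large enough supply of such ordinates; see also Devin \cite{De} on the existence of the densities. Quantitative results, such as those of Lamzouri \cite{La}, Ng \cite{Ng}, and Bailleul, Hayani and Untrau \cite{BHU}, use effective strengthenings of LI.

Here we replace both GRH and LI by one inequality for the primes in one residue class. Write $\log_j$ for the $j$-fold iterated logarithm, and $\psi(x;q,a)$ for the sum of $\Lambda(n)$ over $n\le x$ with $n\equiv a\bmod q$.

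\begin{hyp}
For every $\eps>0$ there is $\eta>0$ such that, for all large $x$,
\[
\psi(x+h;q,1)-\psi(x;q,1)\ge\frac h{\varphi(q)}-\eps\sqrt x\log_3x
\qquad\Big(0\le h\le\eta\,\frac{x\log_3x}{\log_2x}\Big).
\]
\end{hyp}

The usual random model predicts this. There the error in $(x,x+h]$ is subgaussian with variance $\asymp h\log(x/h)$, and about $(x/h)\log x$ disjoint intervals of this relative length fit below $x$. One therefore expects the iterated logarithm bound
\begin{equation}\label{LIL}
\psi(x+h;q,1)-\psi(x;q,1)-\frac h{\varphi(q)}\ll\sqrt{h\log_2x\log_3x}
\qquad\Big(\frac x{\log_2x}\le h\le x\Big).
\end{equation}
The bound \eqref{LIL} implies SI, since a shorter interval is the difference of two intervals of length $\asymp x/\log_2x$. For comparison, GRH gives an error $O(\sqrt x\log_3x)$ for smoothly weighted counts in intervals of length $x/(\log_2x)^{1+o(1)}$. At this scale SI asks to save an arbitrarily large constant factor, on one side.

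\begin{thm}\label{main}
Assume SI for the modulus $q$. Let $2\le n\le\varphi(q)$, and let $a_1,\dots,a_n$ be distinct reduced residues. Then $\delta(q;a_1,\dots,a_n)$ exists and is positive. Moreover there is $c=c(q)>0$ such that, for arbitrarily large $x$,
\[
\pi(x;q,a_j)-\pi(x;q,a_{j+1})>c\,\frac{\sqrt x\,(\log_3x)^2}{\log x}\qquad\text{for all }1\le j<n .
\]
\end{thm}

The factor $(\log_3x)^2$ is the largest one expected, by the analogue for progressions of Montgomery's conjecture (see \cite{Mo2,La,Ng}). The theorem can also be read as an unconditional alternative. If even one ordering modulo $q$ eventually stops occurring, then there are intervals of length $o(x\log_3x/\log_2x)$ in which $\psi(\,\cdot\,;q,1)$ has a deficit $\gg\sqrt x\log_3x$.

We stress that SI is unproved, and that we do not settle the problem on GRH alone. We know of no implication between SI and LI. Our method does not evaluate the densities, so it does not recover the estimates of \cite{HL,FHL}.

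Theorem \ref{main} follows from a statement about the whole vector of error terms. Put $d=\varphi(q)$, index $\RR^d$ by the reduced residues, and let
\[
E(x):=\Big(\frac{\log x}{\sqrt x}\big(\varphi(q)\pi(x;q,a)-\li(x)\big)\Big)_a .
\]
By a cone we mean a set that is invariant under positive dilations.

\begin{thm}\label{cones}
Assume SI for the modulus $q$, and let $\cC\subset\RR^d$ be a non-empty open cone.
\begin{enumerate}
\item The set of $x$ with $E(x)\in\cC$ has positive lower logarithmic density.
\item For some $c>0$ and arbitrarily large $x$, we have $E(x)\in\cC$ and $|E(x)|\ge c(\log_3x)^2$.
\item The vector $E(x)$ has a limiting logarithmic distribution, which gives mass zero to every affine hyperplane.
\end{enumerate}
\end{thm}

For example, all $\varphi(q)$ counts exceed $\li(x)/\varphi(q)$ simultaneously on a set of positive logarithmic density.

\begin{proof}[Proof of Theorem \ref{main}, assuming Theorem \ref{cones}]
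The ordering \eqref{order} says that $E(x)$ lies in the open cone $y_{a_1}>\dots>y_{a_n}$. Its boundary lies in finitely many hyperplanes, so the density exists by (3), and it is positive by (1). For the gaps, apply (2) to the cone on which $y_{a_j}-y_{a_{j+1}}>c'|y|$ for all $j$. This cone is non-empty when $c'$ is small.
\end{proof}

For the densities, an upper bound on average may be used instead of SI. The bound below has the Gaussian shape suggested by Montgomery and Soundararajan \cite{MS}.

\begin{thm}\label{moments}
Assume GRH for the characters modulo $q$. Suppose there is a constant $C$ such that, for all integers $r\ge1$ and all $0<\eta<1/3$,
\[
\limsup_{X\to\infty}\frac1{\log X}\int_1^X\Big|\psi(x+\eta x;q,1)-\psi(x;q,1)-\frac{\eta x}{\varphi(q)}\Big|^{2r}\frac{dx}{x^{r+1}}\le\Big(Cr\eta\log\frac1\eta\Big)^r .
\]
Then every $\delta(q;a_1,\dots,a_n)$ exists and is positive.
\end{thm}

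Let us describe the proofs. In the explicit formula for the class $1$, all zeros enter with the same sign. So if many of the phases $x^{i\gamma}$ return to $1$ too early, they create a deficit of primes, which SI forbids. This positivity is familiar from Littlewood's oscillation theorem, and de la Bret\`eche and Fiorilli \cite{BF} used it to bound moments from below. In Section \ref{indep} we combine it with the methods of Pisier \cite{Pi} and Bourgain \cite{Bo} for Sidon sets. We find that any positive proportion of the ordinates contains a large subset having no relation with small coefficients.

The main difficulty comes next. Such a subset need not be self-sufficient, and moving its phases may drag all the other zeros along. For instance, if the zeros of one $L$-function were a translate of those of another, their contributions would be locked together, and $E(x)$ might miss a cone. In Section \ref{clusters} we show that the zeros dragged in this way form finite clusters. We then test the clusters against small primes, and find that their contributions span $\RR^d$. In Section \ref{steer} we show that, under a Riesz product of small amplitude, the clusters respond linearly and the other zeros respond only to higher order. This gives (1) and (2). The finiteness of the clusters also gives (3), in Section \ref{final}.

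\subsection{Notation}
Implied constants may depend on $q$. For vectors in $\CC^d$, the product $y\cdot z$ is bilinear and $|y|$ is the Euclidean norm. For an almost periodic function we write $\EE f=\lim_{U\to\infty}U^{-1}\int_0^Uf(u)\,du$. Throughout, $T$ is a large integer and $L=\log T$.

\section{Preliminaries on the explicit formula}

\begin{lem}
SI implies GRH for every character modulo $q$, including the principal one.
\end{lem}

\begin{proof}
Adding up SI over consecutive intervals gives $\varphi(q)\psi(x;q,1)\ge x-O(\sqrt x\log x)$. Fix $1/2<\sigma<1$. For large $C$, the function $A(x)=\varphi(q)\psi(x;q,1)-x+Cx^\sigma$ is non-negative on $[1,\infty)$, and for $\re s>1$ we have
\[
\int_1^\infty\frac{A(x)}{x^{s+1}}\,dx=-\frac1s\sum_\chi\frac{L'}{L}(s,\chi)-\frac1{s-1}+\frac C{s-\sigma}.
\]
Suppose the abscissa of convergence $\beta$ exceeds $\sigma$. By Landau's theorem $\beta$ is a singularity, and so it is a zero of $\prod_\chi L(s,\chi)$. The right side then tends to $-\infty$ as $s\downarrow\beta$, which is impossible. Hence the product has no zeros with $\re s>\sigma$.
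\end{proof}

From now on GRH is available. Let $m_\chi(\gamma)$ be the order of vanishing of $L(s,\chi)$ at $\frac12+i\gamma$, and put
\[
v_a(\gamma):=\sum_\chi\overline{\chi(a)}\,m_\chi(\gamma),\qquad v(\gamma):=(v_a(\gamma))_a\in\CC^d,\qquad m(\gamma):=v_1(\gamma).
\]
Then $|v_a|\le m$, $v(-\gamma)=\overline{v(\gamma)}$, and $\sum_{|\gamma-t|\le1}m(\gamma)\ll\log(|t|+2)$. All sums over ordinates run over distinct real numbers. Define
\[
Z_T(u):=-\sum_{|\gamma|\le T}\frac{v(\gamma)e^{i\gamma u}}{\frac12+i\gamma}\in\RR^d .
\]

\begin{lem}\label{tail}
For every $u\ge2$, we have $E(e^w)=Z_T(u)+O(L)$ for all $w$ in a subset of $[u,u+1/T]$ of measure at least $1/(2T)$.
\end{lem}

\begin{proof}
If $T'$ is large enough in terms of $u$ and $T$, then $E(e^w)=Z_{T'}(w)+O(1)$ on this interval (see \cite[\S2]{RS}, and \cite[Chapter 13]{MV} for the principal character). Majorizing the interval by a Fej\'er kernel gives
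\[
T\int_u^{u+1/T}|Z_{T'}-Z_T|^2\ll\sum_{\substack{|\gamma|,|\gamma'|>T\\|\gamma-\gamma'|\le T}}\frac{m(\gamma)m(\gamma')}{|\gamma\gamma'|}\ll\sum_{j\ge1}\frac{\log^2(jT)}{j^2}\ll L^2 .
\]
Now use Chebyshev's inequality and the bound $Z_T'\ll TL$.
\end{proof}

To control the size of $x$ in Theorem \ref{cones}(2), we shall move the ordinates onto a fine lattice. A \emph{rounding} is an odd map $\gamma\mapsto\gamma^*$, depending on $T$, with $|\gamma^*-\gamma|\le e^{-T^2}$. The identity is allowed, and our estimates are uniform in the rounding. Put $v^*(\tau)=\sum_{\gamma^*=\tau}v(\gamma)$ and $m^*=v_1^*$. Let $Z_T^*$ be defined like $Z_T$, with $v^*$ in place of $v$.

Fix a smooth, even, log-concave function $k\ge0$, supported in $[-\frac14,\frac14]$ and of integral one, whose transform $K(t)=\int k(w)e^{itw}dw$ is non-negative. The convolution square of a standard bump function will do. Note that $K>1/2$ on $[-4,4]$. For $2\le Y\le T$ put
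\[
S_a(u;Y):=\sum_\tau v_a^*(\tau)K(\tau/Y)e^{i\tau u},\qquad\text{and let}\qquad\kappa(\tau):=\int_{\sqrt T}^TK(\tau/Y)\frac{dY}{Y^2}.
\]
The function $S_1$ is real and even. The rapid decay of $K$ gives
\begin{equation}\label{kappa}
\kappa(\tau)\asymp\frac1{\sqrt T+|\tau|},\quad\kappa'(\tau)\ll\frac1{T+\tau^2}\quad(|\tau|\le T),\qquad\sum_{|\tau|>T}\kappa(\tau)m^*(\tau)\ll L .
\end{equation}

\begin{lem}\label{explicit}
\begin{enumerate}
\item[(a)] Assume SI. For each $\eps>0$ there are $\delta,u_0>0$ such that, for all large $Y\le T$,
\[
S_1(u;Y)\le\eps Y\log Y\qquad(u_0\le|u|\le e^{\delta Y\log Y}).
\]
\item[(b)] We have $\sum_{|\tau|\le Y}m^*(\tau)^2\ll Y\log Y$ for $2\le Y\le T$.
\item[(c)] Let $X=T^{1/10}$ and $D(t)=\sum_{\sqrt X<p\le X}\alpha_p(\log p)p^{-1/2+it}$, where $|\alpha_p|\le1$. Then
\begin{align}
\sum_\tau\kappa(\tau)v_a^*(\tau)D(\tau)&=-\frac{\varphi(q)k(0)L}2\sum_{\substack{\sqrt X<p\le X\\p\equiv a\bmod q}}\alpha_p\frac{\log^2p}p+O(1),\label{first}\\
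\sum_\tau\kappa(\tau)m^*(\tau)|D(\tau)|^2&\ll L^4.\label{second}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Put $g(w)=Yk(Y(w-u))$. Apply the explicit formula \cite[Theorem 12.13]{MV} to the primitive character inducing each $\chi$. For $1/Y\le u\le e^{TL}$ this gives
\begin{equation}\label{EF}
S_a(u;Y)=\int g(w)e^{w/2}dw-\sum_n\frac{c_a(n)\Lambda(n)}{\sqrt n}g(\log n)+O\Big(1+\frac1u\Big).
\end{equation}
Here $|c_a(n)|\le\varphi(q)$, and $c_a(n)=\varphi(q)\mathbf 1_{n\equiv a}$ when $(n,q)=1$. The rounding contributes $O(1)$ in this range. Without rounding, no upper bound on $u$ is needed.

(a) The terms with $(n,q)>1$ contribute $O(Ye^{-u/2})$, so for $u\ge1$ we have
\begin{equation}\label{layer}
S_1(u;Y)=-\int\frac{g(\log y)}{\sqrt y}\,d\big(\varphi(q)\psi(y;q,1)-y\big)+O(1+Ye^{-u/2}).
\end{equation}
The weight is $O(Ye^{-u/2})$. By log-concavity its superlevel sets are intervals $(x,x+h)$, with $x\asymp e^u$ and $h\le x/Y$. Take $\eta$ from SI, and let $\delta=\min(\eta/2,1)$. If $u_0\le u\le e^{\delta Y\log Y}$, with $u_0$ and $Y$ large, then $1/Y\le\eta\log_3x/\log_2x$ and $\log_3x\le2\log Y$. Applying SI to each superlevel set gives $S_1(u;Y)\le O(\eps Y\log Y)$. Now rescale $\eps$.

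(b) We follow Montgomery \cite{Mo1}. Let $U=\frac14\log Y$. Use $S_1\ll Y\log Y$ for $|u|\le1/Y$, and \eqref{EF} elsewhere. The terms for different $n$ have disjoint supports in $u\le U$, so
\[
\int_{-U}^U\Big(1-\frac{|u|}U\Big)S_1(u;Y)^2du\ll Y\log^2Y+Y\sum_{n\le2Y^{1/4}}\frac{\Lambda(n)^2}n\ll Y\log^2Y .
\]
When the left side is expanded, all terms are non-negative. The diagonal terms contribute $\gg U\sum_{|\tau|\le Y}m^*(\tau)^2$.

(c) Let $\sqrt T\le Y\le T$, and let $p\ne p'$ be primes in $(\sqrt X,X]$. Then $|\log(p/p')|$ is at distance at least $1/(2X)$ from every $\log n$. So is $\log p$, except when $n=p$. Hence \eqref{EF} gives
\[
S_a(\log p;Y)=-\varphi(q)k(0)Y\frac{\log p}{\sqrt p}\mathbf 1_{p\equiv a}+O(X),\qquad S_1\big(\log(p/p');Y\big)\ll X .
\]
Also $S_1(0;Y)\ll YL$. Expand $D$ and $|D|^2$, and integrate against $dY/Y^2$. The terms $O(X)$ contribute $O(X^2/\sqrt T)$ in total.
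\end{proof}

Finally, let $\cZ_T=\{\tau:|\tau|\le T,\ m^*(\tau)>0\}$, and for $A\subset\RR$ put
\[
\mu_T(A):=\frac1{L^2}\sum_{\tau\in A\cap\cZ_T}\frac1{1+|\tau|}.
\]
The total mass is $O(1)$, and each dyadic interval has mass $O(1/L)$. By Lemma \ref{explicit}(b) and the Cauchy--Schwarz inequality,
\begin{equation}\label{mult}
\frac1{L^2}\sum_{\tau\in A\cap\cZ_T}\frac{m^*(\tau)}{1+|\tau|}\ll\mu_T(A)^{1/2}.
\end{equation}

\section{Independent sets of ordinates}\label{indep}

\subsection{Large values}
Apart from GRH, the next lemma is the only consequence of SI that we need. Its proof is a one-sided form of the Hal\'asz--Montgomery argument.

\begin{lem}\label{large}
Assume SI. For each $\eps>0$ there is $\delta>0$ such that the following holds for all large $Y\le T$ and all $A\subset\cZ_T\cap[-Y,Y]$. The set of $u\ge0$ with $|\sum_{\tau\in A}e^{i\tau u}|\ge\eps Y\log Y$ has upper density at most $e^{-\delta Y\log Y}$.
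\end{lem}

\begin{proof}
Put $N=Y\log Y$. Take $\delta',u_0$ from Lemma \ref{explicit}(a), with a parameter $\eps'$. Suppose that $u_1,\dots,u_M$ are $u_0$-separated points of our set, in an interval of length $e^{\delta'N}$, at which the sums lie in a common quadrant of $\CC$. By Cauchy--Schwarz and the positivity of $K$,
\[
\frac{(M\eps N)^2}2\le|A|\sum_{\tau\in A}\Big|\sum_je^{i\tau u_j}\Big|^2\le2|A|\sum_{j,l}S_1(u_j-u_l;Y)\le CN^2(M+\eps'M^2),
\]
with $C=C(q)$. Choosing $\eps'=\eps^2/(4C)$ gives $M\ll\eps^{-2}$. Thus our set has measure $O_\eps(1)$ in every interval of length $e^{\delta'N}$, and we may take $\delta=\delta'/2$.
\end{proof}

\subsection{Removing the relations}
A \emph{relation} on a finite set $B\subset\RR$ is a non-zero vector $e\in\{-4,\dots,4\}^B$ with $\sum_be_bb=0$. We call $B$ \emph{independent} if it has no relation. In that case each real number has at most one representation $\sum_be_bb$ with integers $|e_b|\le2$.

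The next proof adapts Bourgain's extraction argument \cite{Bo}. See \cite{Ka} for an exposition, and \cite{HY} for relations with larger coefficients.

\begin{pro}\label{extract}
Assume SI. For each $\eps>0$ there is $\delta>0$ such that the following holds for large $T$. If $A_1,\dots,A_d\subset\cZ_T\cap(0,\infty)$ satisfy $\mu_T(A_l)\ge\eps$, then there are disjoint sets $B_l\subset A_l$ with $\mu_T(B_l)\ge\delta$ whose union is independent.
\end{pro}

\begin{proof}
Consider the blocks $(Y/2,Y]$ with $Y=T,T/2,T/4,\dots$. There is $c=c(\eps)>0$ such that each $A_l$ has at least $cYL$ elements in each of at least $cL$ blocks with $Y\ge T^c$, since otherwise $\mu_T(A_l)\ll c$. Let $R$ be a large constant. Choosing for $A_1,\dots,A_d$ in turn, we select $\gg cL/\log R$ such blocks for each set, so that any two selected heights differ by a factor at least $R$. Call these heights $Y_1<Y_2<\cdots$. Let $I_j$ consist of $n_j=\lceil cY_jL\rceil$ elements of the appropriate $A_l$ in the $j$th block. It suffices to find an independent set containing a fixed proportion of every $I_j$.

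For $0<s\le1/8$, consider the non-negative polynomial
\[
f_j(u)=\prod_{\tau\in I_j}\Big(1+2s\sum_{\nu=1}^4\cos(\nu\tau u)\Big).
\]
It is always at most $e^{8sn_j}$. It is at most $e^{sn_j/100}$ unless $|\sum_{I_j}e^{i\nu\tau u}|\ge n_j/800$ for some $\nu\le4$. By Lemma \ref{large} we can fix $s$, depending on $c$ but not on $R$, so that these exceptional $u$ have upper density at most $4e^{-8sn_j}$. Thus for every real $y$,
\begin{equation}\label{count}
\sum_{\substack{e\in\{-4,\dots,4\}^{I_j}\\\sum e_\tau\tau=y}}s^{|\supp e|}=\EE\big(f_j(u)e^{-iyu}\big)\le\EE f_j\le5e^{sn_j/100}.
\end{equation}

Let $W_j$ be the set of all numbers $\sum_{i\ne j}\sum_{\tau\in I_i}e_\tau\tau$, where the $e_\tau$ are integers with $\sum_{I_i}|e_\tau|\le4n_j^2/n_i$ for each $i\neq j$. The $\ell^1$ ball of radius $D$ in $\ZZ^N$ has at most $(12\max(N,D)/\min(N,D))^{\min(N,D)}$ points. So, with $r_i=\max(n_i/n_j,n_j/n_i)\ge R^{|i-j|}/2$, we have
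\[
\log|W_j|\ll n_j\sum_{i\ne j}\frac{\log r_i}{r_i}\ll n_j\frac{\log R}R .
\]
Fix $R$ so large that $|W_j|\le e^{sn_j/100}$.

Keep each element of each $I_j$ independently with probability $s/3$, obtaining sets $I_j'$. Call $e\in\{-4,\dots,4\}^{I_j'}$ \emph{bad} if $|\supp e|\ge sn_j/12$ and $\sum e_\tau\tau\in W_j$. By \eqref{count}, the expected number of bad vectors is at most $5\cdot3^{-sn_j/12}e^{sn_j/50}\ll e^{-sn_j/20}$. Also $|I_j'|\ge sn_j/6$ with probability $1-O(1/(sn_j))$. As $n_j\ge T^c$, there is an outcome in which, for every $j$, we have $|I_j'|\ge sn_j/6$ and no vector is bad.

Say that a relation $e$ on $\bigcup I_i'$ has \emph{type} $j$ if $n_i\sum_{I_i'}|e_\tau|$ is largest at $i=j$. For each $j$, take a maximal family of relations of type $j$ whose supports in $I_j'$ are disjoint, and let $e$ be their sum. Then $|e_\tau|\le4$ on $I_j'$, and for $i\ne j$,
\[
\sum_{I_i'}|e_\tau|\le\frac{n_j}{n_i}\sum_{I_j'}|e_\tau|\le\frac{4n_j^2}{n_i}.
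\]
Hence $\sum_{I_j'}e_\tau\tau\in W_j$. Since no vector is bad, the support of $e$ in $I_j'$ has fewer than $sn_j/12$ elements. Delete these elements, for every $j$. At least $sn_j/12$ elements of each $I_j$ remain. A relation on what remains would have some type, and would contradict maximality.
\end{proof}

\section{Proof of Theorem \ref{cones}: clusters of zeros}\label{clusters}

The differences that occur often among the ordinates may change with $T$. To avoid repeated passage to subsequences, we fix a rounding for each $T$ and a non-principal ultrafilter on the integers $T$. We work with hyperreal numbers and internal sets, that is, with sequences of numbers and of sets taken modulo the ultrafilter. From here on, $o(1)$ denotes a quantity tending to $0$ along the ultrafilter. An internal function that is $o(1)$ at every point of an internal set is uniformly $o(1)$ there, as one sees by picking a nearly worst point for each $T$.

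Let $\cZ$ be the internal set $(\cZ_T)$, and let $\mu$ be the Loeb measure \cite{Lo} of $(\mu_T)$. This is a finite, countably additive measure, equal to $\lim\mu_T(A_T)$ on internal sets. Every measurable set can be approximated in measure by internal subsets.

Write $\lambda\prec\tau$ if $\lambda/\tau=o(1)$. Call $\lambda,\tau$ \emph{comparable} if neither $\lambda\prec\tau$ nor $\tau\prec\lambda$. The bounded $\tau$ form a null set, and so do the $\tau$ comparable to any given $\lambda$. For a hyperreal $\lambda$ put
\[
\mathcal D_\lambda:=\{\tau\in\cZ:\lambda\prec\tau,\ \tau+\lambda\in\cZ\}.
\]
Translation by $\lambda$ maps $\mathcal D_\lambda$ onto $\mathcal D_{-\lambda}$. It preserves $\mu$, since it changes weights by a factor $1+o(1)$.

\begin{lem}\label{finite}
Assume SI. There is a countable group $H$ of hyperreals, containing all the (unrounded, real) ordinates, such that $\mu(\mathcal D_\lambda)=0$ for $\lambda\notin H$. Almost every $\tau$ lies in $\mathcal D_\lambda$ for only finitely many $\lambda\in H$.
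\end{lem}

\begin{proof}
By Proposition \ref{extract} and symmetry, every set of positive measure contains an internal independent set of positive measure. So countably many such sets $B$ cover almost all of $\cZ$. Two distinct translates of an independent set have at most one point in common. Therefore, summing over all hyperreals $\lambda$,
\begin{equation}\label{sum}
\sum_\lambda\mu(B\cap\mathcal D_\lambda)\le\sum_\lambda\mu(B+\lambda)\le\mu(\cZ)<\infty .
\end{equation}
Thus only countably many $\lambda$ have $\mu(\mathcal D_\lambda)>0$. Let $H$ be generated by these and the ordinates. The last assertion follows from \eqref{sum} and the Borel--Cantelli lemma.
\end{proof}

The \emph{cluster} of $\tau$ is the set $\{\tau+\lambda:\lambda\in H,\ \tau\in\mathcal D_\lambda\}$. The clusters partition $\cZ\setminus\{0\}$. The \emph{shape} of $\tau$ is the family $P=(P_\lambda)_{\lambda\in H}$, where $P_\lambda=v^*(\tau+\lambda)$ if $\tau\in\mathcal D_\lambda$, and $P_\lambda=0$ otherwise.

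By \eqref{mult}, $m^*$ is finite almost everywhere. Where it is finite, $v^*$ takes values in a fixed countable subset of $\CC^d$. So, outside a null set, the shapes are finitely supported and only countably many occur. Call such a shape \emph{essential} if the points having it form a set of positive measure. Almost every point has an essential shape. To each essential shape we attach the exponential polynomial
\[
P(u):=\sum_\lambda P_\lambda e^{i\lambda u}.
\]

\begin{pro}\label{span}
Assume SI. There is a hyperreal $u_0$ such that the standard parts of the vectors $\re(zP(u_0))$, with $z\in\CC$ and $P$ essential, span $\RR^d$.
\end{pro}

\begin{proof}
Let $r$ be the largest dimension of this span over hyperreals $u_0\in[0,L]$. Suppose that $r<d$. Choose functions $w_j(u)=\re(z_jP^{(j)}(u))$, for $1\le j\le r$, and $r$ coordinates, so that the resulting $r\times r$ minor is not $o(1)$ at some point of $[0,L]$. Adjoin one more coordinate $a$. Define the real vector $\theta(u)$ by requiring $\theta(u)\cdot y$ to be the determinant of $(w_1(u),\dots,w_r(u),y)$ in these $r+1$ coordinates. If $r=0$, this is a coordinate vector.

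Then $\theta$ is an exponential polynomial with boundedly many terms, bounded coefficients, and frequencies $O(T)$. Also $\sup_{[0,L]}|\theta_a|\gg1$. By the maximality of $r$, applied to real and imaginary parts,
\begin{equation}\label{orth}
\sup_{0\le u\le L}|\theta(u)\cdot P(u)|=o(1)\qquad\text{for every essential }P .
\end{equation}
In the rest of the proof, implied constants may depend on $\theta$. With $X=T^{1/10}$, and with $p$ running over the primes $p\equiv a\bmod q$ in $(\sqrt X,X]$, put
\[
\Psi(t):=\sum_p\theta_a(\log p)\,\theta(\log p)\frac{\log p}{\sqrt p}\,p^{it},\qquad J:=\sum_\tau\kappa(\tau)\,v^*(\tau)\cdot\Psi(\tau).
\]
We estimate $J$ in two ways.

First, \eqref{first} gives $J=-\frac12\varphi(q)k(0)LV+O(1)$, where $V=\sum_p\theta_a(\log p)^2(\log p)^2/p$. On GRH one has the standard estimate
\[
\sum_{n\le x}\Lambda(n)\chi(n)n^{it}=\mathbf 1_{\chi=\chi_0}\frac{x^{1+it}}{1+it}+O\big(\sqrt x\log^2(x(2+|t|))\big).
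\]
Applying it to each frequency of $\theta_a^2$, with partial summation, we get
\[
V=\frac1{\varphi(q)}\int_{L/20}^{L/10}\theta_a(u)^2\,u\,du+o(1).
\]
Now recall the Tur\'an--Nazarov inequality \cite{Na}. If $f$ is a linear combination of $N$ exponentials $e^{i\lambda u}$ with real $\lambda$, and $I'$ is a subset of positive measure of an interval $I$, then $\sup_I|f|\le(C|I|/|I'|)^{N-1}\sup_{I'}|f|$, with $C$ absolute. It follows that $|\theta_a|\gg1$ on half of $[L/20,L/10]$. Hence $V\gg L^2$, and
\begin{equation}\label{Jbig}
|J|\gg L^3 .
\end{equation}

Second, we sum over clusters. For almost every point, the cluster is finite and its least element has an essential shape. So, given $\eps>0$, we can choose finitely many essential shapes $P$ supported on $\lambda\ge0$, and internal sets $A_P$ of points of shape $P$, such that the disjoint sets $A_P+\lambda$ with $\lambda\in\supp P$ cover all of $\cZ$ except measure $\eps$.

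By \eqref{kappa} and \eqref{mult}, the sum of $\kappa m^*$ over the uncovered $\tau$, including those with $|\tau|>T$, is $O(\eps^{1/2}L^2)$. By Cauchy--Schwarz and \eqref{second}, these $\tau$ contribute $O(\eps^{1/4}L^3)$ to $J$. In the same way, the sum defining $J$ is $O(L^3)$ even with absolute values inside. Since $\kappa$ varies by a factor $1+o(1)$ on a cluster, the clusters based in $A_P$ contribute
\[
\sum_{\tau\in A_P}\kappa(\tau)\sum_\lambda P_\lambda\cdot\Psi(\tau+\lambda)+o(L^3).
\]
The inner sum equals
\[
\sum_p\theta_a(\log p)\,\big(\theta(\log p)\cdot P(\log p)\big)\frac{\log p}{\sqrt p}\,p^{i\tau}.
\]
By \eqref{orth}, this is $o(1)$ times a polynomial $D(\tau)$ as in Lemma \ref{explicit}(c). So by \eqref{second} each $P$ contributes $o(L^3)$. Altogether $J\ll\eps^{1/4}L^3$, which contradicts \eqref{Jbig} when $\eps$ is small.
\end{proof}

\section{Proof of Theorem \ref{cones}: reaching every cone}\label{steer}

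\begin{pro}\label{hit}
Assume SI, and let $\cC$ be a non-empty open cone. There is $c>0$ such that, for infinitely many $T$ and some real $u=u(T)$, the ball with centre $Z_T^*(u)$ and radius $cL^2$ lies in $\cC\setminus\{0\}$.
\end{pro}

\begin{proof}
\emph{Choosing the zeros.} By Proposition \ref{span} there are essential shapes $P^{(1)},\dots,P^{(d)}$, not necessarily distinct, such that every vector of $\RR^d$ has the form $\sum_j\re(z_jP^{(j)}(u_0))+o(1)$. Replacing $\tau$ by $-\tau$ replaces $P(u)$ by its conjugate. So we may suppose that each $P^{(j)}$ is the shape of a set of positive, unbounded $\tau$ of positive measure. Proposition \ref{extract} gives disjoint internal subsets $B_j$ of these sets, of positive measure, whose union $B$ is independent.

By \eqref{sum}, only countably many $\lambda$ have $\mu(B+\lambda)>0$. The points comparable to one of these $\lambda$ form a null set. Shrinking each $B_j$ to an internal subset of positive measure, we may assume that $B$ avoids this set. Let
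\[
\cZ_0:=\bigcup_j\bigcup_{\lambda\in\supp P^{(j)}}\pm(B_j+\lambda),\qquad\cZ_1:=\cZ\setminus\cZ_0 .
\]
We claim that
\begin{equation}\label{null}
\mu\big(\cZ_1\cap(B+\lambda)\big)=0\qquad\text{for every hyperreal }\lambda .
\end{equation}
We may assume that $\mu(B+\lambda)>0$, so that no $b\in B$ is comparable to $\lambda$. The points $b+\lambda$ with $b\prec\lambda$ are comparable to $\lambda$, and so form a null set. The points $b+\lambda\in\cZ$ with $\lambda\prec b$ lie in $\cZ_0$ if $\lambda\in H$, and in the null set $\mathcal D_{-\lambda}$ otherwise. This proves \eqref{null}.

The sets making up $\cZ_0$ overlap in only finitely many points. Hence, uniformly in $u$,
\begin{equation}\label{split}
\frac{Z_T^*(u)}{L^2}=\sum_{j=1}^d2\re\big(\xi_j(u)P^{(j)}(u)\big)+\sum_{\tau\in\cZ_1}\beta(\tau)e^{i\tau u}+o(1),
\end{equation}
where
\[
\xi_j(u):=\frac i{L^2}\sum_{b\in B_j}\frac{e^{ibu}}b,\qquad\beta(\tau):=-\frac{v^*(\tau)}{L^2(\frac12+i\tau)}.
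\]
Set $\beta=0$ outside $\cZ_1$, and write $B^\pm=B\cup(-B)\cup\{0\}$. By \eqref{null}, symmetry and \eqref{mult},
\begin{equation}\label{beta}
\sum_\tau|\beta(\tau)|\ll1,\qquad\sup_\lambda\sum_{\tau\in\lambda+B^\pm}|\beta(\tau)|=o(1).
\end{equation}
Deleting finitely many elements from $B$, while keeping $\beta$ fixed, preserves \eqref{split} and \eqref{beta}.

Fix a non-zero $y\in\cC$, and $z_1,\dots,z_d\in\CC$ with
\begin{equation}\label{target}
y=\sum_j2\mu(B_j)\re\big(iz_jP^{(j)}(u_0)\big)+o(1).
\end{equation}
After scaling $y$ we have $|z_j|\le1$. Let $\eps>0$ be small, and put $\sigma=\eps^2$. The implied constants below may depend on the shapes, but not on $\eps$.

\emph{Choosing the weight.} Let $\lambda_1,\dots,\lambda_N$ list the frequencies of the $P^{(j)}$. Let $f$ be the multiple of $\prod_l\cos^{2M}(\lambda_l(u-u_0)/2)$ with $\EE f=1$. This product has non-negative coefficients as a function of $u-u_0$, so its mean is at least $(2M+1)^{-N}$. We may therefore fix $M$ so that, for every $l$,
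\begin{equation}\label{pin}
\EE\big(f(u)\sin^2(\lambda_l(u-u_0)/2)\big)\le\eps^2+(2M+1)^N(1-\eps^2)^M\le2\eps^2 .
\end{equation}
The frequencies of $f$ lie in the finite set $\mathcal K=\{\sum_l n_l\lambda_l:n_l\in\ZZ,\ |n_l|\le M\}$. Each non-zero element of $\mathcal K-\mathcal K$ has at most one representation $\sum_be_bb$ with $|e_b|\le2$. Delete from $B$ one element of the support of each such representation. Then the numbers
\begin{equation}\label{freq}
\nu+\sum_{b\in B}e_bb\qquad(\nu\in\mathcal K,\ e_b\in\{0,\pm1\})
\end{equation}
are all distinct. Define the Riesz product
\[
\rho(u):=f(u)\prod_{j=1}^d\prod_{b\in B_j}\big(1+2\sigma\re(z_je^{-ibu})\big)\ge0,
\]
and write $\EE_\rho g=\EE(\rho g)$. Then $\EE_\rho e^{i\nu u}=\EE(fe^{i\nu u})$ for $\nu\in\mathcal K$, and in particular $\EE_\rho1=1$. In general, $\EE_\rho e^{itu}$ vanishes unless $t$ has the form \eqref{freq}, and then its modulus is at most $\sigma^{|\supp e|}$.

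\emph{The clusters.} For distinct $b,b'\in B_j$ we have $\EE_\rho e^{ibu}=\sigma z_j$ and $\EE_\rho e^{i(b-b')u}=\sigma^2|z_j|^2$. It follows that $\EE_\rho|\xi_j-i\sigma z_j\mu(B_j)|^2=o(1)$. By \eqref{pin}, $\EE_\rho|P^{(j)}(u)-P^{(j)}(u_0)|^2\ll\eps^2$. With \eqref{target}, these give
\begin{equation}\label{mainpart}
\EE_\rho\Big|\sum_j2\re\big(\xi_jP^{(j)}\big)-\sigma y\Big|^2\ll\eps^2\sigma^2+o(1).
\end{equation}

\emph{The other zeros.} Let $\mathcal S$ be the set of sums $\sum_be_bb$ with $e_b\in\{0,\pm1\}$ and $|\supp e|\le2$. Then
\begin{equation}\label{rest}
\EE_\rho\Big|\sum_\tau\beta(\tau)e^{i\tau u}\Big|^2\ll\sigma^3+\sum_{\nu\in\mathcal K}W_\nu,\qquad W_\nu:=\sum_{\tau-\tau'-\nu\in\mathcal S}|\beta(\tau)||\beta(\tau')| .
\end{equation}
We show that $W_\nu=o(1)$. By Cauchy--Schwarz in $\tau$,
\[
W_\nu^2\ll\sum_{\tau_1,\tau_2}|\beta(\tau_1)||\beta(\tau_2)|\sum_{\tau\in(\tau_1+\nu+\mathcal S)\cap(\tau_2+\nu+\mathcal S)}|\beta(\tau)| .
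\]
The terms with $\tau_1=\tau_2$ contribute $o(1)$, since $\max|\beta|=o(1)$ by \eqref{beta}. Now fix $\tau_1\ne\tau_2$, and suppose that $\tau=\tau_1+\nu+s_1=\tau_2+\nu+s_2$ with $s_1,s_2\in\mathcal S$. The number $s_1-s_2=\tau_2-\tau_1$ has only one representation with coefficients in $[-2,2]$. Its support $F\subset B$ has at most four elements, and does not depend on $\tau$. If $s_1$ involved two elements outside $F$, both would occur in $s_2$ with the same signs, forcing $s_1=s_2$. Hence $s_1\in F^\pm+B^\pm$. So $\tau$ is confined to nine translates of $B^\pm$, and the inner sum is uniformly $o(1)$ by \eqref{beta}.

Combining \eqref{split}, \eqref{mainpart} and \eqref{rest}, we obtain
\[
\EE_\rho\big|L^{-2}Z_T^*-\sigma y\big|^2\ll\eps^2\sigma^2+o(1).
\]
So for infinitely many $T$ there is $u$ with $Z_T^*(u)=\sigma L^2(y+O(\eps))$. The proposition follows on taking $\eps$ small enough.
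\end{proof}

\begin{proof}[Proof of Theorem \ref{cones}, parts (1) and (2)]
There are $O(TL)$ ordinates with $|\gamma|\le T+1$. By Dirichlet's theorem, there is a positive integer multiple $Q$ of $4e^{T^2}$, with $\log Q=T^2+O(TL^2)$, such that $Q\gamma/2\pi$ is within $1/T$ of an integer for each of them. Round every ordinate to the nearest point of $(2\pi/Q)\ZZ$, breaking ties towards zero. Then $Z_T^*$ has period $Q$, and $Z_T=Z_T^*+O(1)$ on $[Q,2Q]$.

By Proposition \ref{hit}, for infinitely many $T$ there is $u_1\in[Q,2Q]$ such that the ball of radius $cL^2/2$ about $Z_T(u_1)$ lies in $\cC\setminus\{0\}$. Lemma \ref{tail} gives $x=e^w$, with $u_1\le w\le u_1+1/T$, such that $E(x)\in\cC$ and $|E(x)|\gg L^2$. Since $\log_3x\sim2L$, this proves (2).

Now fix one such large $T$. Since $Z_T$ is almost periodic, every sufficiently long interval contains a point $u$ with $|Z_T(u)-Z_T(u_1)|\le1$. For each such $u\ge2$, Lemma \ref{tail} gives $E(e^w)\in\cC$ on half of $[u,u+1/T]$. This proves (1).
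\end{proof}

\section{Proof of Theorem \ref{cones}: the conclusion}\label{final}

It remains to prove (3). We now take the identity as our rounding. Let $\Gamma\subset\RR$ be the group generated by the ordinates, and let $G$ be its compact dual, with Haar probability measure and characters $e_\gamma$. Each $u\in\RR$ defines an element $\iota(u)\in G$ by $e_\gamma(\iota(u))=e^{i\gamma u}$, and $\iota$ is continuous. On GRH, $E(x)$ has a limiting logarithmic distribution \cite[\S2.1]{RS}, the principal character being treated like the others. Up to translation, this distribution is the law of
\[
F:=-\sum_\gamma\frac{v(\gamma)}{\frac12+i\gamma}\,e_\gamma\in L^2(G;\RR^d).
\]
Let $\theta\in\RR^d$ be non-zero, and suppose that $\Phi=\theta\cdot F$ is constant on a measurable set $\Omega\subset G$. We must show that $\Omega$ is null.

By Proposition \ref{span}, $\theta\cdot v(\tau)\ne0$ on a set of positive $\mu$-measure. So, by symmetry and Proposition \ref{extract}, there is an internal independent set $B\subset(0,T/2]$ of positive measure, whose elements are unbounded and share a shape $P$ with $\theta\cdot P_0\ne0$. For $Y=T,T/2,T/4,\dots$ put
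\[
\Delta_Y(g):=\Phi(g+\iota(1/Y))-\Phi(g),\qquad X_Y:=\sum_{b\in B\cap(Y/2,Y]}\frac{e_{-b}}{e^{ib/Y}-1},
\]
and let $\Theta_T:=L^{-2}\sum_Y\Delta_YX_Y$. Only $O(L)$ values of $Y$ contribute, and the least of them is unbounded.

Lemma \ref{explicit}(b) gives $\|\Delta_Y\|_2^2\ll L/Y$. The equation $b_1+b_2=b_3+b_4$ has only trivial solutions in $B$, so $\|X_Y\|_4^2\ll YL$. By H\"older's inequality, $\|\Theta_T\|_{4/3}\ll1$. Since $\Gamma\subset H$, the Fourier coefficient of $\Theta_T$ at a fixed $\lambda\in\Gamma$ is
\[
-\frac1{L^2}\sum_Y\sum_{b\in B\cap(Y/2,Y]}\frac{\theta\cdot v(b+\lambda)}{\frac12+i(b+\lambda)}\cdot\frac{e^{i(b+\lambda)/Y}-1}{e^{ib/Y}-1}=i\mu(B)\,\theta\cdot P_\lambda+o(1).
\]
So, along the ultrafilter, $\Theta_T$ converges weakly in $L^{4/3}(G)$ to
\[
\Theta:=i\mu(B)\sum_{\lambda\in\Gamma}(\theta\cdot P_\lambda)\,e_\lambda .
\]
This is a non-zero trigonometric polynomial, because $P$ is finitely supported. Since $\Gamma$ is torsion-free, $\Theta$ factors through a finite-dimensional torus. Hence $\Theta\ne0$ almost everywhere.

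On the other hand, $\Delta_Y$ vanishes on $\Omega\cap(\Omega-\iota(1/Y))$. H\"older's inequality and the continuity of translation in $L^1(G)$ give
\[
\int_\Omega|\Theta_T|\ll\max_Y\operatorname{meas}\big(\Omega\setminus(\Omega-\iota(1/Y))\big)^{1/4}=o(1),
\]
the maximum being over the contributing $Y$. Testing against $\mathbf 1_\Omega\overline\Theta$, we find that $\int_\Omega|\Theta|^2=0$. Thus $\Omega$ is null, and Theorem \ref{cones} is proved. \qed

\begin{proof}[Proof of Theorem \ref{moments}]
Use the identity rounding throughout. Decompose the weight in \eqref{layer} into its superlevel sets, and apply Minkowski's inequality. The hypothesis gives $\EE S_1(u;Y)^{2r}\le(C'rY\log Y)^r$ for large $Y$, with $C'$ independent of $r$ and $Y$. The coefficients of $S_1$ are non-negative, and exceed $1/2$ on $\cZ_T\cap[-Y,Y]$. So for every subset $A$ of this set,
\[
\EE\Big|\sum_{\tau\in A}e^{i\tau u}\Big|^{2r}\le4^r\,\EE S_1(u;Y)^{2r}\le(4C'rY\log Y)^r .
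\]
Markov's inequality with $r=\lfloor\eps^2Y\log Y/(12C')\rfloor$ gives the conclusion of Lemma \ref{large}.

The later arguments used SI only through that lemma and GRH. Hence Proposition \ref{hit} and Theorem \ref{cones}(3) hold. So does Theorem \ref{cones}(1), whose deduction from Proposition \ref{hit} did not use the size of $u_1$. The densities therefore exist and are positive, as in the proof of Theorem \ref{main}.
\end{proof}

\end{document}
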